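\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tef}{transcendental entire function}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Minimum modulus, regularity and fast escape]{Sharp minimum modulus conditions for regularity and fast escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard proved that the quite fast escaping set $Q(f)$ of a {\tef} $f$ equals the fast escaping set $A(f)$ if the minimum and maximum modulus of $f$ satisfy $m(r)\le M(r)^{1-\delta(r)}$ for large $r$, where $\delta(r)=4\log 4/\log r$.

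We determine all functions $\delta$ with values in $[0,1]$ for which this implication is true. The criterion is a lower bound for a capacity, and no regularity of $\delta$ is assumed. In particular, we can take $\delta(r)=K/(\log r)^2$ for any $K>0$, but we can never take $\delta(r)=o(1/(\log r)^2)$.

For functions of finite order, $K$ may decrease to $0$, and we give a necessary and sufficient condition on its rate of decrease. For example, $K=C/\log^*r$ is admissible if and only if $C>\pi^2/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Throughout this paper $f$ is a {\tef} with iterates $f^n$, $n\in\N$, and
\[
M(r)=\max_{|z|=r}|f(z)|,\quad m(r)=\min_{|z|=r}|f(z)|,\;\;\text{for } r>0.
\]
Much of what is known about the {\it escaping set} $I(f)=\{z:f^n(z)\to\infty\}$ has been obtained by studying the points that escape at the greatest possible rate; see the survey~\cite{BR}. These form the {\it fast escaping set} of Bergweiler and Hinkkanen~\cite{BH}, which by~\cite{RS12} can be written as
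\[
A(f)=\{z:\text{for some }\ell\in\N,\ |f^{n+\ell}(z)|\ge M^n(R)\text{ for all }n\in\N\}.
\]
Here $M^n$ is the $n$th iterate of $M$, and $R$ is so large that $M(r)>r$ for $r\ge R$.

In applications, the estimates available often lose a power of $M(r)$ at each step. For $0<\eps<1$, Rippon and Stallard~\cite{RS14} therefore put $\mu_\eps(r)=M(r)^\eps$ and
\[
Q_\eps(f)=\{z:\text{for some }\ell\in\N,\ |f^{n+\ell}(z)|\ge \mu_\eps^n(R)\text{ for all }n\in\N\},
\]
where now $\mu_\eps(r)>r$ for $r\ge R$. The union $Q(f)$ of these sets is the {\it quite fast escaping set}. It contains $A(f)$, and the problem is to decide when the two sets are equal.

The answer depends only on the growth of $M(r)$. Following~\cite{RS14}, we call $f$
\begin{itemize}
\item {\it $\eps$-regular} if some $r>0$ satisfies $\mu_\eps^n(r)\ge M^n(R)$ for all $n\in\N$, where $R$ is as in the definition of $A(f)$ (its choice is immaterial);
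\item {\it weakly regular} if this is so for every $\eps\in(0,1)$;
\item {\it log-regular} if there exist $k>1$ and $d>1$ such that
\begin{equation}\label{logreg}
M(r^k)\ge M(r)^{kd},\;\;\text{for large } r.
\end{equation}
\end{itemize}
The last condition is due to Anderson and Hinkkanen~\cite{AH}; the equivalent form \eqref{logreg} is from \cite[Corollary~4.3]{RS14}. The only facts from complex dynamics that we need are the following \cite[Theorems~1.2 and~4.1]{RS14}.

\begin{thmA}
For $0<\eps<1$, we have $Q_\eps(f)=A(f)$ precisely when $f$ is $\eps$-regular, so $Q(f)=A(f)$ precisely when $f$ is weakly regular. Every log-regular function is weakly regular.
\end{thmA}

Using an inequality of Beurling, Rippon and Stallard \cite[Theorems~1.3 and~5.1]{RS14} showed that $f$ is log-regular, and hence $Q(f)=A(f)$, whenever
\begin{equation}\label{RScond}
m(r)\le M(r)^{1-K/\log r},\;\;\text{for large }r,\;\;\text{where }K=4\log4.
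\end{equation}
This covers all functions in the Eremenko--Lyubich class $\mathcal B$. Evdoridou \cite{Ev1,Ev2} later found growth and regularity conditions under which certain sets larger than $Q(f)$ are equal to $A(f)$, but as far as we know the hypothesis \eqref{RScond} has not been weakened. Our first result gives its correct form.

\begin{theorem}\label{square}
Let $f$ be a {\tef} such that, for some constant $K>0$,
\begin{equation}\label{squarecond}
m(r)\le M(r)^{1-K/(\log r)^2},\;\;\text{for large }r.
\end{equation}
Then $f$ is log-regular, so $Q(f)=A(f)$.

If $K$ is replaced by any positive function $K(r)$ that tends to $0$ as $r\to\infty$, then there is a {\tef} $f$ which satisfies \eqref{squarecond} and has $Q_\eps(f)\ne A(f)$ for every $\eps\in(0,1)$.
\end{theorem}

Theorem~\ref{square} is a special case of our main result, which deals with every condition of the form
\begin{equation}\label{deltacond}
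m(r)\le M(r)^{1-\delta(r)},\;\;\text{for large }r,
\end{equation}
where $\delta:(1,\infty)\to[0,1]$. We do not assume that $\delta$ is monotonic, or even measurable, and it may vanish for most $r$. For $1<a<b$, let $\capa_\delta(a,b)$ be the infimum of $\sum_i c_i$ over all finite families of numbers $c_i>0$ and $\rho_i>0$ such that
\[
\sum_i c_i\log\left|\frac{r+\rho_i}{r-\rho_i}\right|\ge\delta(r),\;\;\text{for } a\le r\le b.
\]
The kernel here is the Green function of the right half-plane, so $\capa_\delta$ is a weighted Green capacity.

\begin{theorem}\label{main}
Let $\delta:(1,\infty)\to[0,1]$ be any function.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{capcond}
\liminf_{r\to\infty}\,(\log r)\capa_\delta(r,r^k)>0,\;\;\text{for some }k>1,
\end{equation}
then every {\tef} $f$ satisfying \eqref{deltacond} is log-regular, so $Q(f)=A(f)$.
\item[(b)] If \eqref{capcond} is false, then there is a {\tef} $f$ satisfying \eqref{deltacond} such that $Q_\eps(f)\ne A(f)$ for every $\eps\in(0,1)$.
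\end{itemize}
\end{theorem}

{\it Remark.} For an individual function, log-regularity, weak regularity and $\eps$-regularity are different properties \cite[Section~6]{RS14}. By Theorem~\ref{main}, a condition of the form \eqref{deltacond} forces either all of them or none of them.\\

Sets of very small measure can have appreciable capacity, so it is enough to have information about $m(r)$ on a very thin set of radii.

\begin{corollary}\label{thin}
Let $f$ be a {\tef}, and let $0\le\alpha<1$, $k>1$ and $s>0$. If, for large $r$, the set
\[
\{\rho\in[r,r^k]:m(\rho)\le M(\rho)^\alpha\}
\]
has Lebesgue measure at least $r^{-s}$, then $f$ is log-regular, so $Q(f)=A(f)$.
\end{corollary}

Here $s$ cannot be allowed to tend to $\infty$; see Section~\ref{suff}. In the related result \cite[Theorem~5.3]{RS14}, which has a somewhat different bound for $m(\rho)$, the logarithmic measure of the set has to exceed a positive constant.

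It is natural to ask whether the second part of Theorem~\ref{square} is true for functions of finite order. It is not, and we can again find the exact threshold. Put $E_0=1$ and $E_{n+1}=\exp E_n$, for $n\ge0$.

\begin{theorem}\label{finite}
Let $K:(1,\infty)\to(0,\infty)$ be non-increasing, define $p_n>1$ by
\[
p_n(p_n-1)=\frac{2}{\pi^2}K(E_n),\;\;\text{for }n\ge1,
\]
and consider the condition
\begin{equation}\label{Kcond}
m(r)\le M(r)^{1-K(r)/(\log r)^2},\;\;\text{for large }r.
\end{equation}
\begin{itemize}
\item[(a)] If
\begin{equation}\label{series}
\sum_{n=1}^\infty\frac1{p_1p_2\cdots p_n}<\infty,
\end{equation}
then $Q(f)=A(f)$ for every {\tef} $f$ of finite order satisfying \eqref{Kcond}.
\item[(b)] If the series diverges, then there is a {\tef} $f$ of order $0$, with only negative zeros, which satisfies \eqref{Kcond} and has $Q_\eps(f)\ne A(f)$ for every $\eps\in(0,1)$.
\end{itemize}
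\end{theorem}

For example, let $\log^*r$ be the least $n$ such that $E_n\ge r$, and let $K(r)=C/\log^*r$. Then $p_n=1+2C/(\pi^2n)+O(n^{-2})$, so $p_1\cdots p_n$ is comparable to $n^{2C/\pi^2}$. Thus \eqref{series} holds if and only if $C>\pi^2/2$.

In place of Beurling's inequality, we estimate $\log(M(r)/m(r))$ by a potential of the moduli of the zeros of $f$. This idea is classical for functions of slow growth. In particular, Barry~\cite{Ba} and Fenton~\cite{Fe} showed that if $\log M(r)$ grows like $(\log r)^p$, then $\log (M(r)/m(r))$ is often no larger than about $\frac12\pi^2p(p-1)\log M(r)/(\log r)^2$. So the scale $(\log r)^{-2}$ and the relation between $p$ and $K$ are already present in their work. However, lower bounds for growth do not by themselves give regularity; our functions in Theorem~\ref{main} part~(b) have lower order at least~$1$. We need local estimates, which compare $M$ at two given radii and are valid for functions of any growth. Earlier functions with $Q(f)\ne A(f)$, including products with widely spaced real zeros, were constructed in \cite{RS14} and~\cite{RS13}. We take from there the idea of making $M(r)$ resemble a power of $r$ on long intervals.

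Section~\ref{basics} contains the estimates that are used throughout. In Section~\ref{suff} we prove Theorem~\ref{main} part~(a), and we derive Theorem~\ref{square} and Corollary~\ref{thin} from Theorem~\ref{main}. Theorem~\ref{finite} part~(a) is proved in Section~\ref{order}, and the functions in part~(b) of Theorems~\ref{main} and~\ref{finite} are constructed in Section~\ref{examples}.

\section{Basic estimates}\label{basics}
We work with the variable $t=\log r$ and put
\[
\phi(t)=\log M(e^t),\quad \omega(t)=\phi(t)-\log m(e^t),\quad \Gamma(x,y)=\capa_\delta(e^x,e^y).
\]
Then $M$ and $\mu_\eps$ are conjugate to $\phi$ and $\eps\phi$, and \eqref{deltacond} states that
\[
\omega(t)\ge\delta(e^t)\phi(t),\;\;\text{for large }t.
\]
The function $\phi$ is increasing and convex, and $\phi(t)/t\to\infty$ as $t\to\infty$. It follows that $\phi(t)/t$ is increasing for large $t$.

In this variable the kernel in the definition of $\capa_\delta$ is $G(t-\log\rho_i)$, where
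\[
G(t)=\log\left|\frac{1+e^t}{1-e^t}\right|=2\sum_{j\text{ odd}}\frac{e^{-j|t|}}{j},
\]
the sum being over the positive odd integers. The function $G$ is even, it decreases on $(0,\infty)$, and $G(0)=\infty$. Termwise integration gives
\begin{equation}\label{Gint}
\int_\R G(t)\,dt=\frac{\pi^2}2,\qquad \int_\R|t|G(t)\,dt\le\frac{\pi^2}2,
\end{equation}
and
\begin{equation}\label{Gtail}
\int_x^\infty G(t)\,dt\le\min\{G(x),\pi^2/4\},\;\;\text{for }x>0.
\end{equation}
Also, since $G(t)=\log\coth(|t|/2)$,
\begin{equation}\label{Glog}
\log\frac2{|t|}\le G(t)\le\log\frac3{|t|},\;\;\text{for }0<|t|\le1.
\end{equation}

\begin{lemma}\label{caplem}
Let $0<x<y$.
\begin{itemize}
\item[(a)] There are $\lceil y-x\rceil$ points $u_i$ such that $\sum_iG(t-u_i)\ge1$ for $x\le t\le y$. Hence
\[
\Gamma(x,y)\le\lceil y-x\rceil\sup_{x\le t\le y}\delta(e^t).
\]
\item[(b)] If $\delta(e^t)\ge\beta$ on a set $S\subset[x,y]$ of measure $\ell>0$, then $\Gamma(x,y)\ge2\beta\ell/\pi^2$. If also $\ell\le1$, then $\Gamma(x,y)\ge\beta/\log(6e/\ell)$.
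\end{itemize}
\end{lemma}
\begin{proof}
For part~(a), take $u_i=x+i-\frac12$ and note that $G(\frac12)>1$. For part~(b), integrate the inequality $\sum_ic_iG(t-u_i)\ge\beta$ over $S$. Each integral $\int_SG(t-u_i)\,dt$ is at most $\int_{-\ell/2}^{\ell/2}G(t)\,dt$. This is at most $\pi^2/2$ by \eqref{Gint}, and for $\ell\le1$ it is at most $\ell\log(6e/\ell)$ by \eqref{Glog}.
\end{proof}

Now let $az^b$ be the first non-zero term in the Taylor series of $f$ at $0$. Let $z_i$ be the non-zero zeros of $f$, if any, repeated according to multiplicity, and put $u_i=\log|z_i|$. By Jensen's formula, the mean of $\log|f|$ on $\{z:|z|=e^t\}$ is
\[
N(t)=\log|a|+bt+\sum_i(t-u_i)^+.
\]
The function $N$ is convex, and its right derivative $\nu(t)$ is the number of zeros of $f$ in $\{z:|z|\le e^t\}$.

\begin{lemma}\label{local}
For all large $T$, we have $|N(T)|\le\phi(T)$ and, for $t\le T-1$,
\begin{align}
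\omega(t)&\le\sum_{u_i<T}G(t-u_i)+10\phi(T)e^{t-T},\label{omega}\\
0\le\phi(t)-N(t)&\le\sum_{u_i<T}e^{-|t-u_i|}+10\phi(T)e^{t-T}.\label{phiN}
\end{align}
\end{lemma}
\begin{proof}
Clearly $N\le\phi$, and $N(T)\ge N(0)\ge-\phi(T)$ for large $T$. Put $R=e^T$, $r=e^t$ and $x=r/R\le1/e$. For $|z|<R$ we can write
\[
\log|f(z)|=b\log\frac{|z|}R+\sum_{u_i<T}\log|B_i(z)|+H(z),\quad B_i(z)=\frac{R(z-z_i)}{R^2-\overline{z_i}z},
\]
where $H$ is harmonic, $H\le\phi(T)$ and $H(0)=N(T)$. By Harnack's inequality for $\phi(T)-H$, the oscillation of $H$ on $\{z:|z|=r\}$ is at most
\[
2\phi(T)\left(\frac{1+x}{1-x}-\frac{1-x}{1+x}\right)\le10x\phi(T).
\]
On the same circle,
\[
\frac{|r-|z_i||}{R}\le\frac{R|r-|z_i||}{R^2-r|z_i|}\le|B_i(z)|\le\frac{R(r+|z_i|)}{R^2+r|z_i|}\le\frac{r+|z_i|}R,
\]
and the mean of $\log|B_i|$ is $\log(\max\{r,|z_i|\}/R)$. So the oscillation of $\log|B_i|$ is at most $G(t-u_i)$, and its maximum exceeds its mean by at most $\log(1+e^{-|t-u_i|})\le e^{-|t-u_i|}$. Adding these bounds gives \eqref{omega} and \eqref{phiN}.
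\end{proof}

\section{Proof of Theorem~\ref{main} part (a)}\label{suff}
The idea is that if $f$ is not log-regular, then $\phi$ is almost linear on long intervals. These intervals contain few of the points $u_i$, and so \eqref{omega} shows that $\delta$ lies below a potential of small mass.

\begin{proof}[Proof of Theorem~\ref{main} part~(a)]
Suppose that $f$ satisfies \eqref{deltacond} and is not log-regular. We show that \eqref{capcond} is false. Fix $k>1$ and $\eta\in(0,1)$. Since \eqref{logreg} fails for the constants $7k$ and $1+\eta$, there are arbitrarily large $T$ such that $\phi(7kT)<7k(1+\eta)\phi(T)$. For such $T$, put $A=\phi(T)/T$. Since $\phi(t)/t$ is eventually increasing,
\begin{equation}\label{linear}
At\le\phi(t)\le(1+\eta)At,\;\;\text{for }T\le t\le7kT.
\end{equation}
By the convexity of $N$,
\[
\nu(6kT)\le\frac{N(7kT)-N(6kT)}{kT}\le\frac{2\phi(7kT)}{kT}\le28A.
\]

We apply Lemma~\ref{local} with $6kT$ in place of $T$. For $t\le5kT$, the last term in \eqref{omega} and \eqref{phiN} is at most $120kTAe^{-kT}$. So, if $T$ is large, then $0\le\phi(t)-N(t)\le29A$ for these $t$ and hence, by \eqref{linear},
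\[
|N(t)-At|\le5k\eta AT,\;\;\text{for }T\le t\le5kT.
\]
It follows that
\begin{align*}
\nu(2T)&\ge\frac{N(2T)-N(T)}T\ge A-10k\eta A,\\
\nu(4kT)&\le\frac{N(5kT)-N(4kT)}{kT}\le A+10\eta A.
\end{align*}
Thus at most $20k\eta A$ of the points $u_i$ lie in $(2T,4kT]$.

Now let $3T\le t\le3kT$. The remaining points $u_i<6kT$ are at distance at least $T$ from $t$, so together they contribute at most $28AG(T)$ to \eqref{omega}. Since $\phi(t)\ge3TA$, we deduce that, if $T$ is large, then
\[
3TA\,\delta(e^t)\le\omega(t)\le\sum_{2T<u_i\le4kT}G(t-u_i)+Ae^{-T/2}.
\]
Using Lemma~\ref{caplem} part~(a) to majorise the constant term, we obtain
\[
3T\,\Gamma(3T,3kT)\le20k\eta+3kTe^{-T/2}.
\]
Hence $\liminf_{x\to\infty}x\Gamma(x,kx)\le20k\eta$. As $\eta$ and $k$ were arbitrary, \eqref{capcond} is false. So \eqref{capcond} and \eqref{deltacond} imply that $f$ is log-regular, and then $Q(f)=A(f)$ by Theorem~A.
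\end{proof}

Next we give the two consequences of Theorem~\ref{main} stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{square}]
Put $\delta(r)=\min\{1,K/(\log r)^2\}$. If $K$ is constant, then Lemma~\ref{caplem} part~(b) gives $T\Gamma(T,2T)\ge K/(2\pi^2)$ for large $T$, so \eqref{capcond} holds. If $K=K(r)\to0$, then Lemma~\ref{caplem} part~(a) gives, for each $k>1$,
\[
T\Gamma(T,kT)\le k\sup_{t\ge T}K(e^t)\to0\;\text{ as }T\to\infty,
\]
so \eqref{capcond} is false.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thin}]
Put $\delta(\rho)=1-\alpha$ if $m(\rho)\le M(\rho)^\alpha$, and $\delta(\rho)=0$ otherwise. Then \eqref{deltacond} holds. For large $T$, we have $\delta(e^t)=1-\alpha$ on a subset of $[T,kT]$ of measure $e^{-(s+k)T}$. So, by Lemma~\ref{caplem} part~(b),
\[
\Gamma(T,kT)\ge\frac{1-\alpha}{\log(6e)+(s+k)T},
\]
which gives \eqref{capcond}.
\end{proof}

{\it Remarks}\;\;1. The estimates in the proof of Theorem~\ref{square} also show that, for non-increasing $\delta$, the condition \eqref{capcond} is equivalent to
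\[
\liminf_{r\to\infty}\delta(r)(\log r)^2>0.
\]

2. To see that Corollary~\ref{thin} is sharp, let $r_n=\exp(2^n)$, let $s_n>0$ tend to $\infty$ arbitrarily slowly, and let $\delta$ be the characteristic function of $\bigcup_n[r_n,r_n+r_n^{-s_n}]$. If $e^t$ lies in the $n$th interval, then $G(t-2^n)\ge s_n2^n$, by \eqref{Glog}. For fixed $k$, a bounded number of these intervals meet $[e^T,e^{kT}]$, so $T\Gamma(T,kT)\to0$. By Theorem~\ref{main} part~(b), we can therefore have $m(r)\le1$ on all but finitely many of these intervals and yet $Q(f)\ne A(f)$.

\section{Functions of finite order}\label{order}
The proof of Theorem~\ref{finite} part~(a) is based on the following local growth estimate, in which $f$ may have any order. It is important that there is no loss in the exponent and that the constant does not degenerate as $K\to0$.

\begin{theorem}\label{growth}
Let $f$ be a {\tef} and let $K_0>0$. There exists $t_*=t_*(f,K_0)$ with the following property. If $0<K\le K_0$, $t_*\le y\le x$ and
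\[
\omega(t)\ge K\phi(t)/t^2,\;\;\text{for }y\le t\le x,
\]
then
\[
\frac{\phi(x)}{\phi(y)}\ge\frac1{120p\,2^p}\left(\frac xy\right)^p,\;\;\text{where }p>1\text{ and }p(p-1)=\frac{2K}{\pi^2}.
\]
\end{theorem}
\begin{proof}
We take $t_*\ge\max\{3,K_0\}$. If $x\le y+2$, then $x/y\le2$ and there is nothing to prove. So suppose that $x>y+2$ and put $T=x-1$. The idea is to replace $N$ by a smoother function $F$ for which \eqref{omega} becomes a differential inequality.

Let
\[
L(t)=t^++\frac4{\pi^2}\sum_{j\text{ odd}}\frac{e^{-j|t|}}{j^3}.
\]
Since $\sum_{j\text{ odd}}j^{-2}=\pi^2/8$, the function $L$ is continuously differentiable, with $L'(0)=\frac12$. Also, $L''(t)=(2/\pi^2)G(t)$ for $t\ne0$, and
\begin{equation}\label{L}
\frac4{\pi^2}e^{-|t|}\le L(t)-t^+\le\min\{\tfrac12,L''(t)\},\qquad L(t)\le(2t^++1)L'(t).
\end{equation}
The last inequality holds term by term for $t\le0$, and for $t\ge0$ it holds because $L'(t)\ge\frac12$. Now put
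\[
F(t)=\log|a|+bt+\sum_{u_i<T}L(t-u_i)+\frac{20}{\pi^2}\phi(T)e^{t-T}.
\]
Then $F$ is continuously differentiable, and it is smooth except at the finitely many points $u_i<T$, which we omit in statements about $F''$. By Lemma~\ref{local} and \eqref{L}, for $t\le T-1$ we have
\begin{equation}\label{F1}
\omega\le\frac{\pi^2}2F'',\qquad F\le N+F''\le\phi+F'',\qquad \phi-N\le5(F-N).
\end{equation}

We claim that if $t_*$ is large enough, independently of $T$, then
\begin{equation}\label{F2}
\tfrac1{10}\phi(t)\le F(t)\le3\phi(x)\quad\text{and}\quad F(t)\le4tF'(t),\;\;\text{for }t_*\le t\le T-1.
\end{equation}
First, $5F(t)\ge\phi(t)+4N(0)\ge\frac12\phi(t)$, by \eqref{F1}. Next, $\nu(T)\le N(T+1)-N(T)\le2\phi(x)$, so
\[
F(t)\le N(t)+\tfrac12\nu(T)+\phi(T)\le3\phi(x).
\]
Finally, the $u_i$ are bounded below, so $2(t-u_i)^++1\le3t$ for all $i$ when $t$ is large. Thus $F(t)-\log|a|\le3tF'(t)$, by \eqref{L}. Since $\log|a|\le\frac1{40}\phi(t)\le\frac14F(t)$ for large $t$, this proves \eqref{F2}.

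Put $\kappa=p(p-1)=2K/\pi^2$. For $y\le t\le x-2$, the hypothesis and \eqref{F1} give $\phi(t)\le t^2F''(t)/\kappa$, and hence
\[
F(t)\le\frac{t^2+\kappa}\kappa F''(t)\le\frac{(t+1)^2}\kappa F''(t).
\]
So the function
\[
D(t)=F(t)-\frac{F(y)}{4p}\left(\frac{t+1}{y+1}\right)^p
\]
satisfies $D''(t)\ge\kappa D(t)/(t+1)^2$ on $[y,x-2]$. Also, $D(y)>0$ and $D'(y)>0$, by \eqref{F2}. As long as $D$ remains positive, it is therefore convex and increasing. Hence $D(x-2)>0$ and, by \eqref{F2},
\[
3\phi(x)\ge F(x-2)\ge\frac{\phi(y)}{40p}\left(\frac{x-1}{y+1}\right)^p\ge\frac{\phi(y)}{40p}\left(\frac x{2y}\right)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite} part~(a)]
Let $0<\eps<1$. By Theorem~A, it is enough to show that $f$ is $\eps$-regular. Let $t_*$ be given by Theorem~\ref{growth} with $K_0=K(E_1)$. Since $f$ has finite order, there exist $q>1$ and $y_0\ge t_*$ such that
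\[
t<\eps\phi(t),\quad q\phi(t)\le e^{qt}\quad\text{and}\quad\omega(t)\ge K(e^t)\phi(t)/t^2,\;\;\text{for }t\ge y_0.
\]
For a large integer $\ell$, to be chosen below, put $x_0=E_{\ell-1}/q>y_0$ and
\[
x_{n+1}=\eps\phi(x_n),\quad y_{n+1}=\phi(y_n),\quad d_n=\log(x_n/y_n),\;\;\text{for }n\ge0.
\]
We have to show that $d_n\ge0$ for all $n$.

Since $qx_{n+1}\le\exp(qx_n)$, we have $x_n\le qx_n\le E_{\ell+n-1}$. Thus $K(e^t)\ge K(E_{\ell+n})$ for $y_0\le t\le x_n$. So Theorem~\ref{growth} shows that
\begin{equation}\label{dn}
d_{n+1}\ge p_{\ell+n}d_n-C\;\;\text{whenever }d_n\ge0,
\end{equation}
where $C=\log(120p_12^{p_1}/\eps)$.

By \eqref{series}, the sums $S_j=\sum_{i\ge j}(p_j\cdots p_i)^{-1}$ are finite, and they satisfy $S_{j+1}=p_jS_j-1$. In particular, $S_\ell\le p_1^{\ell-1}S_1$. On the other hand, $d_0=E_{\ell-2}-\log(qy_0)$. So we can choose $\ell$ such that $d_0\ge CS_\ell$. It then follows from \eqref{dn}, by induction, that $d_n\ge CS_{\ell+n}>0$ for all $n\ge0$, as required.
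\end{proof}

\section{Examples}\label{examples}
The following two examples complete the proofs of Theorems~\ref{main} and~\ref{finite}.

\begin{example}\label{ex1}
Let $\delta:(1,\infty)\to[0,1]$ be such that \eqref{capcond} is false. Then there is a {\tef} $f$ such that $m(r)\le M(r)^{1-\delta(r)}$ for all $r>1$, and $Q_\eps(f)\ne A(f)$ for all $\eps\in(0,1)$.
\end{example}

\begin{example}\label{ex2}
Let $K$ be as in Theorem~\ref{finite} and suppose that the series in \eqref{series} diverges. Then there is a {\tef} $f$ of order $0$, with only negative zeros, such that \eqref{Kcond} holds and $Q_\eps(f)\ne A(f)$ for all $\eps\in(0,1)$.
\end{example}

In both cases we have close control of $\phi$ only near the points of a sparse sequence $(t_n)$. The next lemma shows that this is enough, provided that $(t_n)$ is almost an orbit of $\phi$.

\begin{lemma}\label{irregular}
Let $f$ be a {\tef}. Suppose that there are numbers $t_n>0$, $q_n\ge1$, $\Lambda_n\ge1$ and $\eta_n$, for $n\ge n_1$, such that
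\[
t_n\to\infty,\quad\eta_n\to0,\quad\sum_{n\ge n_1}\frac1{q_{n_1}\cdots q_n}=\infty
\]
and, for large $n$,
\begin{itemize}
\item[(a)] $\phi(t_n)\ge t_{n+1}$ and $\Lambda_{n+1}\ge\Lambda_n^{q_n}$;
\item[(b)] $\phi(\lambda t_n)\le(1+\eta_n)\lambda^{q_n}t_{n+1}$, for $1\le\lambda\le\Lambda_n$;
\item[(c)] $\phi(\phi(t_n/(2n)))\le\Lambda_{n+1}t_{n+1}$.
\end{itemize}
Then $Q_\eps(f)\ne A(f)$ for all $\eps\in(0,1)$.
\end{lemma}
\begin{proof}
Let $0<\eps<\theta<1$ and put $\psi=\eps\phi$. Take $\tau>0$ such that, on $[\tau,\infty)$, we have $\psi(t)>t$ and $\phi(t)/t$ is increasing. Then take $n_0\ge n_1$ such that, for $n\ge n_0$, properties (a), (b) and (c) hold, $t_n\ge\tau$ and $\eps(1+\eta_n)\le\theta$. We claim that for each $n\ge n_0$ there exists $J\ge2$ such that
\begin{equation}\label{drop}
\psi^J(t_n)\le t_{n+J-1}.
\end{equation}

If $i\ge n_0$ and $\tau\le\lambda t_i\le t_i$, then $\psi(\lambda t_i)\le\eps\lambda\phi(t_i)\le\theta\lambda t_{i+1}$, by~(b). Hence $\psi^j(t_n)\le\theta^jt_{n+j}$ for $j\ge0$. Choose $j$ such that $\theta^j\le1/(2(n+j))$, put $s=n+j+1$, and write
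\[
\psi^{i-n+1}(t_n)=\lambda_it_i,\;\;\text{for }i\ge s.
\]
By~(c), we have $\lambda_s\le\Lambda_s$. Suppose that $\lambda_i\ge1$ for all $i\ge s$. Then (a) and (b) give, by induction, $\lambda_i\le\Lambda_i$ and $\lambda_{i+1}\le\theta\lambda_i^{q_i}$. With $P_i=q_{n_1}\cdots q_i$, we obtain
\[
0\le\frac{\log\lambda_{i+1}}{P_i}\le\frac{\log\lambda_i}{P_{i-1}}-\frac{\log(1/\theta)}{P_i},\;\;\text{for }i\ge s.
\]
This is impossible, since $\sum1/P_i$ diverges. So $\lambda_i<1$ for some $i\ge s$, and \eqref{drop} holds with $J=i-n+1$.

Given any $x\in\R$, choose $n\ge n_0$ such that $x\le t_n$. Applying \eqref{drop} $n-n_0+1$ times in succession, we find $J\ge2$ such that
\[
\psi^J(x)\le t_{n_0+J-1}\le\phi^{J-1}(t_{n_0})<\phi^J(t_{n_0}).
\]
Thus $f$ is not $\eps$-regular, and the result follows from Theorem~A.
\end{proof}

For Example~\ref{ex1} we use entire functions $g$ with non-negative Taylor coefficients that satisfy
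\begin{equation}\label{gcond}
|g(-r)|\le g(r)^{1-\delta(r)},\;\;\text{for }r>1.
\end{equation}
This property is preserved when we take powers and convex combinations, so we can build $f$ from the following blocks.

\begin{lemma}\label{block}
Suppose that \eqref{capcond} is false and let $k\ge3$. For some arbitrarily large values of $T\ge3$, there exist a positive integer $A$ and a {\tef} $g$, with non-negative Taylor coefficients, such that \eqref{gcond} holds and $v(t)=A^{-1}\log g(e^t)$ satisfies
\begin{itemize}
\item[(a)] $v(t)\le0$, for $t\le T$;
\item[(b)] $t-2T\le v(t)\le t$, for $T\le t\le kT$;
\item[(c)] $v(t)\le e^t$, for $t\in\R$.
\end{itemize}
\end{lemma}
\begin{proof}
There are arbitrarily large $T$ such that $2kT\,\Gamma(T,2kT)<1/(4k)$. For such $T$ we can find finitely many $c_i>0$ and $w_i\in\R$ such that $\sum_ic_i<1/(4k)$ and
\begin{equation}\label{pot}
\sum_ic_iG(t-w_i)\ge2kT\delta(e^t),\;\;\text{for }T\le t\le2kT.
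\end{equation}
By increasing the $c_i$ slightly, we can assume that they are rational. We can also assume that $w_i\ge T$, since replacing $w_i$ by $\max\{w_i,T\}$ preserves \eqref{pot}. Let $A$ be a common denominator of the $c_i$ and put
\[
g(z)=\left(ze^{-2T}\exp(ze^{-kT})\right)^A\prod_i(1+ze^{-w_i})^{Ac_i}.
\]
Then
\[
v(t)=t-2T+e^{t-kT}+\sum_ic_i\log(1+e^{t-w_i}).
\]
The last sum lies between $0$ and $\max\{t,T\}/(4k)$. This gives (a) and (b), and also
\begin{equation}\label{vbound}
v(t)\le
\begin{cases}
2kT+e^{t-kT},&T\le t\le2kT,\\
2t+e^{t-kT},&t\ge T.
\end{cases}
\end{equation}
Property (c) follows from (a) and the second bound in \eqref{vbound}.

The inequality \eqref{gcond} is equivalent to
\[
\delta(e^t)v(t)\le2e^{t-kT}+\sum_ic_iG(t-w_i),\;\;\text{for }t>0.
\]
For $t\le T$ this follows from (a), and for $T\le t\le2kT$ it follows from \eqref{pot} and \eqref{vbound}. For $t\ge2kT$ it follows from \eqref{vbound}, because $2t\le e^{t/2}\le e^{t-kT}$.
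\end{proof}

\begin{proof}[Proof of Example~\ref{ex1}]
Put $\Lambda_3=1$. For $n=3,4,\ldots$ in turn, we apply Lemma~\ref{block} with $k=n\Lambda_n$ to obtain $T_n$, $A_n$, $g_n$ and $v_n$, and then put
\[
t_n=nT_n\quad\text{and}\quad\Lambda_{n+1}=\exp(t_ne^{T_n}).
\]
At each step after the first, we take $T$ so large that
\begin{equation}\label{Tn}
T_{n+1}\ge n+A_nt_n+t_n\exp(\Lambda_nt_n).
\end{equation}
By Lemma~\ref{block} part~(b), we have $3\le(n-2)T_n\le v_n(t_n)\le t_n$. Let $B_n$ be the least multiple of $A_n$ such that $B_nv_n(t_n)\ge t_{n+1}+n$. Then $B_nv_n(t_n)\le t_{n+1}+T_{n+1}$, by \eqref{Tn}, so
\begin{equation}\label{Bn}
B_n\le t_{n+1}\quad\text{and}\quad B_nt_n\le(1+o(1))t_{n+1}\;\text{ as }n\to\infty.
\end{equation}

Now define
\[
f(z)=\sum_{n=3}^\infty2^{-n}g_n(z)^{B_n/A_n}.
\]
Since $|g_n(z)|\le1$ for $|z|\le e^{T_n}$, the series converges locally uniformly. All the Taylor coefficients involved are non-negative, so $f$ is transcendental and $M(r)=f(r)$. By \eqref{gcond} and H\"older's inequality,
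\[
m(r)\le|f(-r)|\le\sum_{n=3}^\infty2^{-n}\left(g_n(r)^{B_n/A_n}\right)^{1-\delta(r)}\le M(r)^{1-\delta(r)},\;\;\text{for }r>1.
\]

It remains to check the hypotheses of Lemma~\ref{irregular}, with $q_n=1$. Property~(a) holds because $(\Lambda_n)$ is increasing and $\phi(t_n)\ge B_nv_n(t_n)-n\log2\ge t_{n+1}$. For $t\le T_{n+1}$, we have $v_j(t)\le0$ if $j>n$, and $B_jv_j(t)\le t_ne^t$ if $j<n$. Hence
\begin{equation}\label{phiupper}
\phi(t)\le\max\{B_nv_n(t),t_ne^t\}\le t_{n+1}e^t,\;\;\text{for }t\le T_{n+1}.
\end{equation}
If $t=\lambda t_n$, where $1\le\lambda\le\Lambda_n$, then $v_n(t)\le\lambda t_n$, and $t\le t_ne^t\le T_{n+1}$ by \eqref{Tn}. So property~(b) follows from \eqref{Bn} and \eqref{phiupper}. Finally, for $n\ge4$, two applications of \eqref{phiupper} give
\[
\phi(T_n)\le t_ne^{T_n}\le T_{n+1}\quad\text{and}\quad\phi(\phi(T_n))\le t_{n+1}\exp(t_ne^{T_n})=\Lambda_{n+1}t_{n+1},
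\]
which implies property~(c).
\end{proof}

\begin{proof}[Proof of Example~\ref{ex2}]
The idea is to distribute the zeros so that, near $t_n$, the function $\phi$ resembles a multiple of $t^{q_n}$, where $q_n$ is only slightly larger than the exponent in Theorem~\ref{growth}.

The sequence $(p_n)$ is non-increasing and the series in \eqref{series} diverges, so $p_n\to1$ and $K(r)\to0$. Put
\[
T_n=E_n^2,\quad t_n=nT_n\quad\text{and}\quad q_n=p_n+n^{-2}.
\]
Then $\sum(q_1\cdots q_n)^{-1}$ also diverges. Moreover, $T_{n+1}=\exp(2\sqrt{T_n})$, so $T_{n+1}$ eventually exceeds any fixed power of $t_n$. Take $n_1\ge2$ such that $q_n\le2$ and $T_n\ge6n^2$ for $n\ge n_1$. Since $q_n(q_n-1)\ge p_n(p_n-1)+n^{-2}$, we have
\begin{equation}\label{qn}
\frac{\pi^2}2\left(1-\frac3{T_n}\right)q_n(q_n-1)\ge K(E_n),\;\;\text{for }n\ge n_1.
\end{equation}

For $n\ge n_1$, define
\[
\Phi_n(t)=\frac{t_{n+1}\,t^{q_n}}{t_n^{q_n}-T_n^{q_n}}\quad\text{and}\quad
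\sigma_n(u)=\begin{cases}0,&u<T_n,\\ \Phi_n'(u),&u\ge T_n.\end{cases}
\]
Also put $\sigma_0(u)=(u^+)^3$ and $\sigma=\sigma_0+\sum_{n\ge n_1}\sigma_n$. Note that
\begin{equation}\label{sigma}
\sigma_n(u)\le t_{n+1}u,\;\;\text{for }u\ge0,\ n\ge n_1.
\end{equation}
Since $\log t_{n+1}=O(\sqrt{T_n})$, it follows that $\log\sigma(u)=O(\sqrt u)$ as $u\to\infty$. Let $(u_i)$ be the non-decreasing sequence whose counting function is $\nu(u)=\lfloor\sigma(u)\rfloor$. Then
\[
f(z)=\prod_i(1+ze^{-u_i})
\]
is a {\tef} of order $0$, for which
\[
\omega(t)=\int_\R G(t-u)\,d\nu(u)\quad\text{and}\quad
\phi(t)=\int_\R\log(1+e^{t-u})\,d\nu(u)=\int_\R\frac{\nu(u)\,du}{1+e^{u-t}}.
\]
For $n=0$ and $n\ge n_1$, let $\phi_n$ be given by the last two integrals with $\sigma_n$ in place of $\nu$. Then
\begin{equation}\label{phisum}
\phi\le\phi_0+\sum_{n\ge n_1}\phi_n,\quad\text{and}\quad\phi_0(t)\le t^4\;\text{ for large }t.
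\end{equation}

First we prove \eqref{Kcond}. Let $t\ge3$ be so large that $\delta=K(e^t)/t^2\le1/t$, and put
\[
G_t=\min\{G,t\}\quad\text{and}\quad\omega_n(t)=\int_\R G_t(t-u)\,d\sigma_n(u).
\]
Since $|\nu-\sigma|\le1$ and $G_t$ has total variation $2t$, integration by parts gives
\[
\omega(t)\ge\omega_0(t)+\sum_{n\ge n_1}\omega_n(t)-2t.
\]
Now $\omega_0(t)\ge\sigma_0(t+\frac12)-\sigma_0(t)\ge t^2$, whereas $\delta\phi_0(t)=o(t^2)$. Thus $\omega_0(t)-2t\ge\delta\phi_0(t)$ for large $t$. So, by \eqref{phisum}, it is enough to show that
\begin{equation}\label{each}
\omega_n(t)\ge\delta\phi_n(t),\;\;\text{for }n\ge n_1.
\end{equation}
Since $\log(1+e^x)\le x^++G_t(x)$, we have
\begin{equation}\label{phin}
\phi_n(t)\le\int_0^t\sigma_n(u)\,du+\omega_n(t).
\end{equation}
If $t\le T_n$, then the integral vanishes and \eqref{each} follows.

Suppose that $t>T_n$. The measure $d\sigma_n$ has density $\Phi_n''$ on $(T_n,\infty)$ and an atom at $T_n$ of mass $\Phi_n'(T_n)\ge\Phi_n''(T_n)$. By \eqref{Gtail}, we have $\int_{-\infty}^{T_n}G_t(t-u)\,du\le G_t(t-T_n)$, so
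\[
\omega_n(t)\ge\int_\R G_t(t-u)\,\Phi_n''(\max\{u,T_n\})\,du.
\]
Since $1<q_n\le2$, the function $\Phi_n''(u)$ is non-increasing and $u\Phi_n''(u)$ is increasing. Hence $\Phi_n''(\max\{u,T_n\})\ge(1-|u-t|/t)\Phi_n''(t)$ for all $u$. Also, $\int_\R(G-G_t)\le6e^{-t}$, by \eqref{Glog}. Therefore, by \eqref{Gint},
\[
\omega_n(t)\ge\left(\frac{\pi^2}2-6e^{-t}-\frac{\pi^2}{2t}\right)\Phi_n''(t)\ge\frac{\pi^2}2\left(1-\frac2t\right)q_n(q_n-1)\frac{\Phi_n(t)}{t^2}.
\]
As $\delta\le1/t$ and $e^t>E_n$, it follows from \eqref{qn} that
\[
(1-\delta)\omega_n(t)\ge K(E_n)\frac{\Phi_n(t)}{t^2}\ge\delta\Phi_n(t)\ge\delta\int_0^t\sigma_n(u)\,du.
\]
Together with \eqref{phin}, this proves \eqref{each} and hence \eqref{Kcond}.

Finally, we check the hypotheses of Lemma~\ref{irregular}, with $\Lambda_n=t_n$. In what follows, $n$ and $t$ are large. Property~(a) holds because $t_{n+1}\ge t_n^2$ and
\[
\phi(t_n)\ge\int_0^{t_n}\nu(u)\,du\ge\int_0^{t_n}(u^3-1)\,du+\Phi_n(t_n)-\Phi_n(T_n)\ge t_{n+1}.
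\]
By \eqref{sigma}, we have
\[
\sum_{n_1\le j<n}\phi_j(t)\le\sum_{n_1\le j<n}t_{j+1}t^2\le2t_nt^2
\]
and
\[
\sum_{j\ge n}\phi_j(t)\le\sum_{j\ge n}t_{j+1}(T_j+1)e^{-T_j/2}\le1,\;\;\text{for }t\le\tfrac12T_n.
\]
So, by \eqref{phisum},
\begin{align}
\phi(t)&\le t_nt^4,\;\;\text{for }t\le\tfrac12T_n,\label{up1}\\
\phi(t)&\le\phi_n(t)+t_nt^4,\;\;\text{for }t\le\tfrac12T_{n+1}.\label{up2}
\end{align}
For $u\ge t\ge T_n$ we have $\sigma_n(u)\le\Phi_n'(t)u/t$, and hence
\[
\phi_n(t)\le\Phi_n(t)+\Phi_n'(t)\int_t^\infty\frac ut\,e^{t-u}\,du\le\left(1+\frac4t\right)\Phi_n(t).
\]
Thus \eqref{up2} gives, uniformly for $1\le\lambda\le t_n$,
\[
\phi(\lambda t_n)\le\left(1+\frac4{t_n}\right)\frac n{n-1}\,\lambda^{q_n}t_{n+1}+t_n^9=(1+o(1))\lambda^{q_n}t_{n+1},
\]
which is property~(b). Two applications of \eqref{up1} give
\[
\phi(\tfrac12T_n)\le t_n^5\le\tfrac12T_{n+1}\quad\text{and}\quad\phi(\phi(\tfrac12T_n))\le t_{n+1}t_n^{20}\le\Lambda_{n+1}t_{n+1},
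\]
which is property~(c). Hence $Q_\eps(f)\ne A(f)$ for all $\eps\in(0,1)$.
\end{proof}

\end{document}
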